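\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\Ncrit}{N^{\mathrm{crit}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Db}{\overline D}
\newcommand{\BK}{\mathsf K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting the holes of the Wiener sausage by area]{Counting the holes\\ of the planar Wiener sausage by area}
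\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\beta_1^T(r)$ for the number of bounded complementary components of the $r$-neighbourhood of a planar Brownian path of duration $T$. Guillaume showed that $\E[\beta_1^T(r)]$ grows like $T/(r^2(\log T)^2)$, with a lower constant strictly larger than the one obtained from one hole per cavity of the path. We give a short proof of this theorem, with the explicit upper constant $2$. By the Brunn--Minkowski inequality, every hole, however small, contributes a fixed amount to the rate of growth of the area of the sublevel sets of a quadratic envelope of the squared distance to the path. By scaling and one use of the strong Markov property, the mean of this rate is at most the corresponding rate for an ordinary sausage. The strict gain in the lower bound comes from pieces of the path that follow an almost closed circular arc. The same method gives a power saving for the holes that lie in no cavity.
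\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Holes and cavities}

Let $K_T:=B[0,T]$ be the trace of a standard Brownian motion $B$ in the plane, and let $K_T^{(r)}:=\{\dist(\cdot,K_T)\le r\}$ be the Wiener sausage. The bounded components of $\R^2\setminus K_T^{(r)}$ are called \emph{holes}. Their number $\beta_1^T(r)$ is the first Betti number of the sausage. Brownian scaling gives
\begin{equation}\label{e:scaling}
\beta_1^T(r)\ \eqd\ \beta_1^{T/r^2}(1)\ \eqd\ \beta_1^1(r/\sqrt T),
\end{equation}
so we shall mostly work at radius $1$.

The bounded components of $\R^2\setminus K_T$ are called \emph{cavities}. Le Gall \cite{LG91} counted them by area, and Werner \cite{We94} showed that their shapes are asymptotically distributed according to a probability measure $\cL$. Let $G$ be the inradius of a shape scaled to unit area, and put
\[
\cin:=\frac\pi2\int G^2\,d\cL .
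\]
Guillaume \cite{GuI} deduced that the number $\Nin^T$ of cavities of $K_T$ with inradius greater than $1$ has mean asymptotic to $4\cin T/(\log T)^2$. Each of them contains a hole of $K_T^{(1)}$. In \cite{Gu} he proved that the remaining holes are neither more nor less numerous, in order of magnitude. We give a new proof of that result, in the following form.

\begin{theorem}[The growth of the hole count]\label{t:main}
There is an absolute constant $c_*>0$ such that, for every $r>0$,
\[
\frac{4(\cin+c_*)}{r^2}\ \le\ \liminf_{T\to\infty}\frac{(\log T)^2}{T}\,\E\bigl[\beta_1^T(r)\bigr]\ \le\ \limsup_{T\to\infty}\frac{(\log T)^2}{T}\,\E\bigl[\beta_1^T(r)\bigr]\ \le\ \frac{2}{r^2}.
\]
\end{theorem}

This is \cite[Theorem~1.1]{Gu}, with $2$ in place of a non-explicit constant $16C/3$; Corollary~\ref{c:NC} recovers that form of the bound as well. The hard part is the upper bound. Holes can be arbitrarily small, and at a given radius their number is not controlled by the area or the perimeter of a parallel set \cite{GuPS}. In \cite{Gu} the small holes are sorted by depth and located on fine grids, and each pattern of contacts between the path and a thin annulus is estimated separately. The later paper \cite{GuSL} proves more, namely that the normalized count converges. It too controls the small holes through lattices of contact configurations and estimates for two Brownian arms, and it takes the strict gain over $\cin$ from \cite{Gu}. The proof below does not classify the holes and does not estimate any contact configuration.

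\subsection{Comparison with the mean area}

The upper bound follows from an inequality that holds at all times.

\begin{theorem}[Holes and mean area]\label{t:upper}
Let $\kappa>1$, $R:=(\kappa+3)/(\kappa-1)$ and $A(t):=\E|K_t^{(R)}|$. For every $T>0$,
\[
\E\bigl[\beta_1^T(1)\bigr]\ \le\ \frac\kappa\pi\,I(T),\qquad I(T):=A(T)-TA'(T).
\]
\end{theorem}

Here $A'$ is the right derivative of the concave function $A$, so that $I(T)$ is the value at $0$ of its tangent at $T$. The mean area is asymptotic to $2\pi T/\log T$ \cite{Sp64}. In $I(T)$ the leading terms cancel, and $I(T)\sim2\pi T/(\log T)^2$ for every $R$ (Lemma~\ref{l:area}).

\subsection{Secondary holes and outer holes}

Call a hole $U$ of $K_T^{(1)}$ \emph{secondary} if the component of $\R^2\setminus K_T$ containing it has a point whose distance to $K_T$ exceeds $\sup_U\dist(\cdot,K_T)$. In a cavity of inradius greater than $1$, the hole around the centre of a largest inscribed disc is not secondary. The number of secondary holes is therefore at most $\beta_1^T(1)-\Nin^T$. Constructing such holes gives the constant $c_*$.

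\begin{theorem}[The excess over the cavity count]\label{t:excess}
There is an absolute constant $c_*>0$ such that, for $T\ge2$,
\[
\E\bigl[\beta_1^T(1)-\Nin^T\bigr]\ \ge\ 4c_*\,\frac{\lfloor T\rfloor}{(\log T)^2}.
\]
\end{theorem}

For Theorem~\ref{t:main} it does not matter whether these holes lie in cavities. Nevertheless most of them do. Let $m_\infty^T$ be the number of holes of $K_T^{(1)}$ in the unbounded component of $\R^2\setminus K_T$. Our method gives a short proof of the following estimate, which is \cite[Theorem~1.3]{Gu} after scaling.

\begin{theorem}[Outer holes]\label{t:outer}
There are absolute constants $\theta>0$ and $C<\infty$ such that $\E[m_\infty^T]\le CT^{1-\theta}$ for all $T\ge1$.
\end{theorem}

\subsection{Strategy}

Let $d$ be the distance to the path. A hole on which $d^2$ has maximum $1+s$ may have area of order $s^2$, so the area of a thin shell $\{1<d^2\le\lambda\}$ hardly registers it. We replace $d^2$ by the envelope
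\[
g(y)=\sup_x\bigl(d(x)^2-\kappa|x-y|^2\bigr).
\]
This replaces the hole by a set of area at least $\pi s/\kappa$, and different holes are still replaced by disjoint sets. As the level rises from $1$, each of these sets loses area at a rate at least $\pi/\kappa$, whatever the value of $s$. The number of holes is thus at most $\kappa/\pi$ times the rate of growth of $|\{g\le\lambda\}|$ at $\lambda=1$.

Scaling turns a change of level into a change of time, so in the mean this rate depends only on the function $V(T)=\E|\{g\le1\}|$. Whether $g(y)\le1$ is decided by the part of the path within distance $R$ of $y$, through a rule invariant under rotations. The time at which $y$ enters $\{g\le1\}$ is therefore the time at which it enters the sausage of radius $R$, plus an independent delay. Apart from a bounded monotone term, $V$ is an average of delayed copies of $A$, and Theorem~\ref{t:upper} follows from the concavity of $A$.

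Several ingredients have precedents. The envelope is a sup-convolution, as in Lasry and Lions \cite{LL86}. The discs that make up its superlevel sets are variants of the orthogonal circles used in the study of unions of balls \cite{Ed95}. Relations between the topology of parallel sets and the variation of their length go back to Fiala and Hartman \cite{Fi41,Ha64}. A bound on the hole count integrated over the radius is proved in \cite{GuPS}, and in \cite{GuSL} shell areas bound the number of holes that survive a fixed relative increase of the radius. Rataj, Spodarev and Meschenmoser \cite{RSM09} exchange radius for time by scaling on the way to proving that $\E[\beta_1^T(r)]$ is finite. For Brownian motion with drift, the mean hole count is compared with the mean boundary length in \cite{GuDrift}.

The scheme of the proof of Theorem~\ref{t:excess} is that of \cite[Section~10]{Gu}: the path follows a prescribed curve during a short time window, and keeps away from it before and after. There the curve bounds a dumbbell, and one must show that the path closes up around it. We use an open arc, for which no crossing or winding argument is needed.

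\subsection{Scope and organization}

Theorems~\ref{t:upper}--\ref{t:outer} use textbook facts on Brownian motion and the Brunn--Minkowski inequality. The asymptotics of $I$ use Karamata's Tauberian theorem. The theorems of Le Gall and Werner are needed only to identify the term $\cin$, as in \cite{Gu}; they are stated in Section~\ref{s:main}. No estimate from \cite{Gu,GuI,GuSL} is assumed.

Section~\ref{s:geometry} is deterministic, and Section~\ref{s:elementary} contains two classical estimates. Theorems~\ref{t:upper} and~\ref{t:excess} are proved in Sections~\ref{s:upper} and~\ref{s:excess}, and Section~\ref{s:main} completes the proof of Theorem~\ref{t:main}. Section~\ref{s:outer}, which is not needed for that theorem, treats the outer holes.

\noindent\emph{Conventions.} The open and closed discs of centre $x$ and radius $\rho$ are $D(x,\rho)$ and $\Db(x,\rho)$, and $|E|$ is the area of a set $E$. Under $\Prob_z$ the motion starts at $z$, and $\Prob=\Prob_0$. The counts above are measurable, because connectivity in an open set can be tested with rational polygonal paths. Fatou's lemma is always applied along a sequence.

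\section{Deterministic geometry and the envelope}\label{s:geometry}

Fix $\kappa>1$ and $R:=(\kappa+3)/(\kappa-1)$. In this section $K\subset\R^2$ is any nonempty compact set and $d:=\dist(\cdot,K)$. A hole is a bounded component of $\{d>1\}$, and $\Omega_\infty$ is the unbounded component of $\R^2\setminus K$.

\begin{definition}[Envelope and bands]
For $y\in\R^2$ and $\lambda>1$, put
\[
g_K(y):=\sup_{x\in\R^2}\bigl(d(x)^2-\kappa|x-y|^2\bigr),\qquad Z_\lambda(K):=\{1<g_K\le\lambda\}.
\]
\end{definition}

Clearly $g_K\ge d^2$, the construction commutes with isometries, and
\begin{equation}\label{e:hom}
g_{aK}(ay)=a^2g_K(y)\qquad(a>0).
\end{equation}
As a supremum of continuous functions of $(K,y)$, for the Hausdorff metric in $K$, the envelope is jointly measurable.

\begin{lemma}[Each hole costs area]\label{l:cost}
The number of holes is at most
\[
\frac\kappa\pi\,\liminf_{\lambda\downarrow1}\frac{|Z_\lambda(K)|}{\lambda-1}.
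\]
The number of holes in $\Omega_\infty$ satisfies the same bound with $Z_\lambda(K)\cap\Omega_\infty$ in place of $Z_\lambda(K)$.
\end{lemma}

\begin{proof}
For a component $U$ of $\{d>1\}$, bounded or not, and for $\lambda\ge1$, let
\[
U_\lambda:=\bigcup_{x\in U,\ d(x)^2>\lambda}D\Bigl(x,\sqrt{(d(x)^2-\lambda)/\kappa}\Bigr).
\]
These sets decrease with $\lambda$, and $\{g_K>\lambda\}=\bigcup_UU_\lambda$ by the definition of $g_K$.

\emph{Step 1: disjointness.} For fixed $y$, the function
\[
x\ \longmapsto\ d(x)^2-\kappa|x-y|^2=\min_{k\in K}\bigl(|x-k|^2-\kappa|x-y|^2\bigr)
\]
is a minimum of concave functions, hence concave. The set where it exceeds $1$ is a convex subset of $\{d>1\}$, so it meets at most one component $U$. It meets $U$ exactly when $y\in U_1$. The sets $U_1$ are therefore pairwise disjoint, and the sets $U_1\setminus U_\lambda$ are pairwise disjoint subsets of $Z_\lambda(K)$.

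\emph{Step 2: one hole.} Let $U$ be a hole, let $1<\lambda<\sup_Ud^2$, and put $\delta:=(\lambda-1)/\kappa$. The open set $U_\lambda$ is bounded and nonempty; write its area as $\pi\rho^2$. Each disc in the union defining $U_\lambda$ has a radius $s\le\rho$. The concentric disc in the union defining $U_1$ has radius
\[
\sqrt{s^2+\delta}\ \ge\ s+h,\qquad h:=\sqrt{\rho^2+\delta}-\rho,
\]
because $\sqrt{s^2+\delta}-s$ decreases in $s$. Hence $U_1\supseteq U_\lambda+D(0,h)$. The Brunn--Minkowski inequality $|E+F|^{1/2}\ge|E|^{1/2}+|F|^{1/2}$, valid for nonempty bounded open planar sets \cite{Ga02}, gives $|U_1|\ge\pi(\rho+h)^2=|U_\lambda|+\pi\delta$. Thus
\[
|U_1\setminus U_\lambda|\ \ge\ \frac\pi\kappa\,(\lambda-1).
\]

\emph{Step 3: summation.} Given $n$ distinct holes, Step~2 applies to all of them once $\lambda$ is close to $1$, and then $|Z_\lambda(K)|\ge n\pi(\lambda-1)/\kappa$ by Step~1. This proves the first assertion, whether the number of holes is finite or not. The disc of $U_1$ centred at $x$ has radius less than $d(x)$, so it misses $K$. Hence $U\subset\Omega_\infty$ implies $U_1\subset\Omega_\infty$, which gives the second assertion.
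\end{proof}

\begin{lemma}[Locality]\label{l:local}
There is a family $\mathcal D$ of closed discs contained in $\Db(0,R)$, independent of $K$ and invariant under rotations about $0$, such that $g_K(0)\le1$ if and only if $K$ meets every disc of $\mathcal D$.
\end{lemma}

\begin{proof}
By definition, $g_K(0)\le1$ if and only if $K$ meets $\Delta_x:=\Db(x,\sqrt{1+\kappa|x|^2})$ for every $x$. Put $u:=2/(\kappa-1)$. If $|x|>u$, the radius of $\Delta_x$ exceeds $1+|x|$, so $\Delta_x\supseteq\Delta_0$ and the condition at $x$ is redundant. If $|x|\le u$, the radius is at most $1+|x|$, so $\Delta_x\subseteq\Db(0,1+2u)=\Db(0,R)$. Take $\mathcal D:=\{\Delta_x:|x|\le u\}$.
\end{proof}

\section{Elementary estimates}\label{s:elementary}

Let $\sigma$ be the hitting time of $\Db(0,R)$, which is almost surely finite. By translation invariance,
\begin{equation}\label{e:A}
A(t)=\E\bigl|K_t^{(R)}\bigr|=\int_{\R^2}\Prob_z[\sigma\le t]\,dz,\qquad A(0)=\pi R^2 .
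\end{equation}
The next lemma belongs to the classical theory of the mean area and perimeter \cite{Sp64,RSS09}. We include its proof.

\begin{lemma}[The tangents of the mean area]\label{l:area}
The function $A$ is concave, and $I(t)=A(t)-tA'(t)$ has the following properties.
\begin{itemize}
\item[(a)] If $T>0$, $0\le s\le T$ and $\lambda>1$, then $\lambda A(s/\lambda)-A(s)\le(\lambda-1)I(T)$.
\item[(b)] $I(T)\sim2\pi T/(\log T)^2$ as $T\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S[a,b]$ be the closed $R$-neighbourhood of $B[a,b]$. Reversing time on $[0,t+u]$ gives
\[
A(t+u)-A(t)=\E\bigl|S[t,t+u]\setminus S[0,t]\bigr|=\E\bigl|S[0,u]\setminus S[u,u+t]\bigr|,
\]
which is nonincreasing in $t$. So $A$ is midpoint concave and, being nondecreasing, concave. In particular $I$ is nondecreasing and $I\ge A(0)$.

(a) For $s=0$ the claim is $A(0)\le I(T)$. For $s>0$, concavity gives $A(s/\lambda)\le A(s)-(s-s/\lambda)A'(s)$. Hence $\lambda A(s/\lambda)-A(s)\le(\lambda-1)I(s)\le(\lambda-1)I(T)$.

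(b) Let $\BK_0,\BK_1$ be the modified Bessel functions of the second kind. They satisfy $\BK_0'=-\BK_1$ and $(w\BK_1(w))'=-w\BK_0(w)$, and $\BK_0(w)\sim\log(1/w)$, $\BK_1(w)\sim1/w$ as $w\downarrow0$. For $p>0$ put $w:=R\sqrt{2p}$ and $\Phi(p):=\int_0^\infty e^{-pt}A(t)\,dt$. For $|z|\ge R$ one has $\E_z[e^{-p\sigma}]=\BK_0(|z|\sqrt{2p})/\BK_0(w)$; see \cite{Ke78}. By \eqref{e:A},
\[
p^2\Phi(p)=p\int_{\R^2}\E_z[e^{-p\sigma}]\,dz=\pi\Bigl(\frac{w^2}2+\frac{w\BK_1(w)}{\BK_0(w)}\Bigr).
\]
The derivative of the right side in $w$ is $\pi w\BK_1(w)^2/\BK_0(w)^2$, and $dw/dp=R^2/w$. Integration by parts gives $\int_0^\infty e^{-pt}I(t)\,dt=2\Phi(p)+p\Phi'(p)$. Therefore
\[
\int_0^\infty pe^{-pt}I(t)\,dt=\bigl(p^2\Phi(p)\bigr)'=\pi R^2\,\frac{\BK_1(w)^2}{\BK_0(w)^2}\ \sim\ \frac{2\pi}{p\,(\log(1/p))^2}\qquad(p\downarrow0).
\]
Karamata's theorem \cite[Section~XIII.5]{Fe71} states that if $I\ge0$ is nondecreasing and the left side is asymptotic to $p^{-1}L(1/p)$, with $L$ slowly varying, then $I(T)\sim TL(T)$. This gives (b).
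\end{proof}

\begin{lemma}[Avoiding a disc]\label{l:avoid}
There is $c_0>0$ such that, for $T\ge2$ and $10\le|z|\le12$,
\[
\Prob_z\bigl[\,|B_t|>9\text{ for all }t\le T\,\bigr]\ \ge\ c_0/\log T .
\]
\end{lemma}

\begin{proof}
By optional stopping for $\log|B|$, the modulus reaches $12+\sqrt T$ before $9$ with probability at least $\log(10/9)/\log(12+\sqrt T)$. During the next $T$ units of time, the motion stays within $\sqrt T$ of the point reached with a positive probability that does not depend on $T$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

By Lemma~\ref{l:cost} and Fatou's lemma, the theorem follows from the next bound.

\begin{proposition}[The mean area of a band]\label{p:band}
For $T>0$ and $\lambda>1$,
\[
\E\bigl|Z_\lambda(K_T)\bigr|\ \le\ (\lambda-1)\,I(T).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: scaling.} Let $\tau\in[0,\infty]$ be the supremum of the hitting times of the discs of $\mathcal D$. By Lemma~\ref{l:local}, $\{\tau\le t\}=\{g_{K_t}(0)\le1\}$. Translation invariance gives
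\[
V(t):=\E\bigl|\{g_{K_t}\le1\}\bigr|=\int_{\R^2}\Prob_z[\tau\le t]\,dz\ \le\ A(t)<\infty .
\]
Since $K_T\eqd\sqrt\lambda\,K_{T/\lambda}$, \eqref{e:hom} gives $\E|\{g_{K_T}\le\lambda\}|=\lambda V(T/\lambda)$. Hence
\begin{equation}\label{e:band}
\E\bigl|Z_\lambda(K_T)\bigr|=\lambda V(T/\lambda)-V(T).
\end{equation}

\emph{Step 2: the delay.} Let $|z|>R$. No disc of $\mathcal D$ is hit before $\sigma$, so under $\Prob_z$ we have $\tau=\sigma+\xi$, where $\xi$ is the value of $\tau$ for the path $B_{\sigma+\cdot}$. By rotation invariance, $\tau$ has the same law from all starting points of modulus $R$. The strong Markov property then shows that $\xi$ is independent of $\sigma$, with a law that does not depend on $z$. Integrating in $z$ and using \eqref{e:A}, we get
\[
V(t)=V_0(t)-\pi R^2+\E\bigl[A\bigl((t-\xi)_+\bigr)\bigr],\qquad V_0(t):=\int_{|z|\le R}\Prob_z[\tau\le t]\,dz .
\]

\emph{Step 3: comparison.} The function $V_0-\pi R^2$ is nondecreasing and nonpositive, so its contribution to the right side of \eqref{e:band} is at most $0$. For the other term, put $s:=(T-\xi)_+\in[0,T]$ and note that $(T/\lambda-\xi)_+\le s/\lambda$. As $A$ is nondecreasing, Lemma~\ref{l:area}(a) gives
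\[
\lambda V(T/\lambda)-V(T)\ \le\ \E\bigl[\lambda A(s/\lambda)-A(s)\bigr]\ \le\ (\lambda-1)I(T).\qedhere
\]
\end{proof}

\section{The secondary holes are of leading order}\label{s:excess}

We prove Theorem~\ref{t:excess}. Identify $\R^2$ with $\mathbb C$, write $d:=\dist(\cdot,K_T)$, and let
\[
\Gamma:=[-11,-2]\ \cup\ \bigl\{2e^{i\phi}:\tfrac14\le\phi\le2\pi-\tfrac14\bigr\},
\]
a circle with a handle on the left and a narrow gap on the right. Fix a continuous surjection $f:[0,1]\to\Gamma$ with $f(0)=f(1)=-11$. For each integer $0\le k<\lfloor T\rfloor$, put $z_k:=B_k+11$, and let $E_k$ be the event that
\begin{itemize}
\item[(i)] $|B_{k+t}-z_k-f(t)|<\frac14$ for all $t\in[0,1]$;
\item[(ii)] $|B_t-z_k|>9$ for all $t\in[0,k]\cup[k+1,T]$.
\end{itemize}

\emph{Step 1: probability.} Condition (i) concerns only the increments on $[k,k+1]$. Its probability $p_0$ does not depend on $k$, and it is positive because Wiener measure has full support. Given these increments, $t\mapsto B_{k-t}-z_k$ and $t\mapsto B_{k+1+t}-z_k$ are independent Brownian motions. When (i) holds, both start within $\frac14$ of $-11$. Lemma~\ref{l:avoid} gives
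\begin{equation}\label{e:Ek}
\Prob[E_k]\ \ge\ p_0c_0^2/(\log T)^2 .
\end{equation}

\emph{Step 2: a secondary hole.} Suppose that $E_k$ occurs, and take $z_k$ as the origin. Then $d<\frac14$ on $\Gamma$, and each point of $K_T$ is within $\frac14$ of $\Gamma$ or outside $\Db(0,9)$. Every point of the circle $\{|x|=2\}$ is within $\frac12$ of $\Gamma$, so $d<\frac34$ on this circle, whereas $d(0)\ge\frac74$. The origin therefore lies in a hole $H_k\subseteq D(0,2)$, and $d\le2+\frac34$ on $H_k$.

The segment $[0,6]$ is at distance $2\sin\frac14>\frac14$ from $\Gamma$, so it misses $K_T$. The point $6$ is thus in the same component of $\R^2\setminus K_T$ as $H_k$. Since $d(6)\ge\min(4-\frac14,\,9-6)=3$, the hole $H_k$ is secondary.

\emph{Step 3: distinctness.} Suppose that $E_j$ and $E_k$ occur, with $j\ne k$, and that $H_j=H_k$. Then $|z_j-z_k|<2$. During $[j,j+1]$ the path comes within $3$ of $z_j$, hence within $5$ of $z_k$. This contradicts (ii) for $E_k$.

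It follows that $\beta_1^T(1)-\Nin^T\ge\sum_k\mathbf 1_{E_k}$. By \eqref{e:Ek}, Theorem~\ref{t:excess} holds with $c_*:=p_0c_0^2/4$. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Rank the cavities of $K_1$ by nonincreasing area, and let $M(u)$ be the number of those with area greater than $u$. The \emph{shape} of a cavity is its class modulo translations and dilations. We use two published results.
\begin{itemize}
\item \emph{Le Gall} \cite{LG91}: almost surely, $M(u)\sim2\pi/(u(\log u)^2)$ as $u\downarrow0$.
\item \emph{Werner} \cite[Th\'eor\`eme~14]{We94}: there is a probability measure $\cL$ on shapes such that, for each bounded measurable function $F$ of the shape, the average of $F$ over the first $n$ cavities tends almost surely to $\int F\,d\cL$.
\end{itemize}
The next lemma is the easy half of \cite[Theorem~1.1]{GuI}, and the use of blocks of ranks comes from there. Write $\ell:=\log(1/\varepsilon)$.

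\begin{lemma}[Cavities]\label{l:cavities}
$\liminf_{T\to\infty}(\log T)^2T^{-1}\,\E[\Nin^T]\ge4\cin$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=T^{-1/2}$, so that $(\log T)^2/T=4\varepsilon^2\ell^2$. By scaling, $\Nin^T$ has the law of the number $N(\varepsilon)$ of cavities of $K_1$ with inradius greater than $\varepsilon$. Fix $n\ge1$, and let $M_0:=0$ and $M_j:=M(n\varepsilon^2/j)$ for $1\le j\le n$. By Le Gall's theorem, $\varepsilon^2\ell^2M_j\to\pi j/(2n)$ almost surely. A cavity with rank in $(M_{j-1},M_j]$ and with $G^2>j/n$ has inradius greater than $\varepsilon$. Apply Werner's theorem to $F=\mathbf 1\{G^2>j/n\}$ at the ranks $M_{j-1}$ and $M_j$, and sum over $j$. Since $G\le1$, this gives, almost surely,
\[
\liminf_{\varepsilon\downarrow0}\varepsilon^2\ell^2N(\varepsilon)\ \ge\ \frac\pi{2n}\sum_{j=1}^n\cL\bigl(G^2>j/n\bigr)\ \ge\ \cin-\frac\pi{2n}.
\]
Let $n\to\infty$ and use Fatou's lemma.
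\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:scaling} we may take $r=1$. The lower bound is the sum of the bounds in Lemma~\ref{l:cavities} and Theorem~\ref{t:excess}. By Theorem~\ref{t:upper} and Lemma~\ref{l:area}(b), the upper limit is at most $2\kappa$ for every $\kappa>1$, hence at most $2$.
\end{proof}

In \cite{Gu} the upper constant is expressed through the number $\Ncrit(\varepsilon)$ of holes of $K_1^{(\varepsilon)}$ on which the distance to $K_1$ is at most $2\varepsilon$. We recover that expression, together with \cite[Theorem~1.2]{Gu}.

\begin{corollary}[Near-critical holes]\label{c:NC}
If $C>\frac12$, then $\E[\Ncrit(\varepsilon)]\le C\varepsilon^{-2}\ell^{-2}$ for all small $\varepsilon$. For any constant $C$ with this property, the upper limit in Theorem~\ref{t:main} is at most $16C/(3r^2)$.
\end{corollary}

\begin{proof}
By \eqref{e:scaling}, that upper limit is $4b/r^2$ with $b:=\limsup_{\varepsilon\downarrow0}\varepsilon^2\ell^2\,\E[\beta_1^1(\varepsilon)]$. So $b\le\frac12$, and the first claim follows from $\Ncrit(\varepsilon)\le\beta_1^1(\varepsilon)$. A hole not counted by $\Ncrit(\varepsilon)$ contains a hole of $K_1^{(2\varepsilon)}$. Hence $\beta_1^1(\varepsilon)\le\Ncrit(\varepsilon)+\beta_1^1(2\varepsilon)$, which gives $b\le C+b/4$ and $b\le4C/3$.
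\end{proof}

\section{The outer holes}\label{s:outer}

\begin{proof}[Proof of Theorem~\ref{t:outer}]
Take $\kappa=3$, so that $R=3$, and let $1<\lambda\le2$. The letter $C$ stands for varying absolute constants. Put $\mathcal G_t:=\{0\in Z_\lambda(K_t)\}$, and let $\Omega_\infty$ refer to $K_T$. By the second part of Lemma~\ref{l:cost}, Fatou's lemma and translation invariance, it is enough to prove that
\begin{equation}\label{e:outergoal}
\int_{\R^2}\Prob_z\bigl[\mathcal G_T,\ 0\in\Omega_\infty\bigr]\,dz\ \le\ C(\lambda-1)T^{1-\theta}.
\end{equation}
With $\tau$ as in Section~\ref{s:upper}, scaling gives, for all $z$ and $t\ge0$,
\begin{equation}\label{e:shift}
\Prob_z[\mathcal G_t]=\Prob_{z/\sqrt\lambda}[\tau\le t/\lambda]-\Prob_z[\tau\le t]\ \le\ \Prob_{z/\sqrt\lambda}[\tau\le t]-\Prob_z[\tau\le t].
\end{equation}
After a change of variables in the first term, this shows that the disc $\{|z|\le6\}$ contributes at most $36\pi(\lambda-1)$ to \eqref{e:outergoal}.

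\emph{Starting points on the circle.} Let $|z|=6$ and $z':=z/\sqrt\lambda$, so that $|z'|>4$ and $|z-z'|\le3(\lambda-1)$. Couple motions from $z$ and $z'$ by reflection in the perpendicular bisector of $[z,z']$ until they meet, and let them move together afterwards. A Brownian motion started at distance $h$ from a line moves a distance $1$ before hitting the line with probability at most $Ch$, by the gambler's ruin estimate. So, outside an event of probability at most $C(\lambda-1)$, the two motions meet before either reaches $\Db(0,3)$, and then they have the same value of $\tau$. By \eqref{e:shift},
\begin{equation}\label{e:circle}
\sup_{t\ge0}\Prob_z[\mathcal G_t]\le C(\lambda-1)\qquad(|z|=6).
\end{equation}

\emph{Starting points outside the circle.} Let $|z|>6$, let $\sigma'$ be the hitting time of $\Db(0,6)$, and let $\mathcal N$ be the event that $B[0,\sigma']$ does not separate $0$ from infinity. By Lemma~\ref{l:local} and \eqref{e:hom}, the event $\mathcal G_T$ requires $\sigma'\le T$ and depends only on $K_T\cap\Db(0,3\sqrt2)$. The strong Markov property at $\sigma'$ and \eqref{e:circle} give
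\[
\Prob_z\bigl[\mathcal G_T,\ 0\in\Omega_\infty\bigr]\ \le\ C(\lambda-1)\,\Prob_z\bigl[\sigma'\le T,\ \mathcal N\bigr].
\]
Before halving its distance to $0$, a planar Brownian motion closes a loop around $0$ with positive probability. By scaling and rotation, this probability is the same for all nonzero starting points. Applying this at the successive halvings gives $\Prob_z[\mathcal N]\le C|z|^{-\alpha}$ for an absolute $\alpha\in(0,1]$. The reflection principle gives $\Prob_z[\sigma'\le T]\le4e^{-(|z|-6)^2/(4T)}$. By the Cauchy--Schwarz inequality, for $T\ge1$,
\[
\int_{|z|>6}\Prob_z\bigl[\sigma'\le T,\ \mathcal N\bigr]\,dz\ \le\ C\int_{|z|>6}|z|^{-\alpha/2}e^{-(|z|-6)^2/(8T)}\,dz\ \le\ CT^{1-\alpha/4}.
\]
This proves \eqref{e:outergoal} with $\theta=\alpha/4$.
\end{proof}

The splitting term of \cite{Gu} is $N_{\mathrm{split}}^T:=\beta_1^T(1)-\Nin^T-m_\infty^T$. It counts, in each cavity, the holes beyond the first. Theorems~\ref{t:main}, \ref{t:excess} and~\ref{t:outer}, with Lemma~\ref{l:cavities}, give at once the asymptotic form of \cite[Theorem~1.4]{Gu}.

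\begin{corollary}[Splitting]
With the constant $c_*$ of Theorems~\ref{t:main} and~\ref{t:excess},
\[
4c_*\ \le\ \liminf_{T\to\infty}\frac{(\log T)^2}T\,\E\bigl[N_{\mathrm{split}}^T\bigr]\ \le\ \limsup_{T\to\infty}\frac{(\log T)^2}T\,\E\bigl[N_{\mathrm{split}}^T\bigr]\ \le\ 2-4\cin .
\]
\end{corollary}

\section{Remarks}

\emph{The perimeter.} By scaling, $2I(T)/R$ is the derivative in $R$ of $\E|K_T^{(R)}|$, which is the mean boundary length of the sausage \cite{RSS09}. With $\kappa=3$, Theorem~\ref{t:upper} thus bounds the mean number of holes at radius $1$ by $3/(2\pi)$ times the mean boundary length at radius $3$, at every time. The examples of \cite{GuPS} exclude such a bound for an individual curve. There is no conflict, since Lemma~\ref{l:cost} concerns the level sets of the envelope, and these are compared with a sausage only in expectation.

\emph{What is not proved.} The argument gives neither the convergence of the normalized count nor any almost sure statement; for these see \cite{GuSL}. In the notation of that paper, Theorem~\ref{t:main} says that $\cin<c_{\mathrm{tot}}\le\frac12$. We have not tried to make $c_*$ or $\theta$ large.

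\end{document}
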